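\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Energy decay beyond $t^{-1/2}$ for damped waves on partially rectangular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every bounded damping that is bounded below near the non-rectangular part of a partially rectangular domain, we prove that the square root of the energy of classical solutions is $O(t^{-3/5})$. Dampings of class $C^\beta$, $\beta>1$, give the sharp rate $t^{-(\beta+2)/(\beta+3)}$, so all smooth dampings give $t^{-1+\varepsilon}$. We also construct a continuous damping for which no exponent larger than $9/14$ is possible. In particular, the rate $t^{-2/3}$ can fail.
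\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 35L05, 35B40, 47A10, 47D06

\section{Introduction and statement of results}

Our aim is to improve the exponent in the decay theorem of Burq and Hitrik~\cite{BH} for damped waves on partially rectangular domains, with no new assumption on the damping, and to see how far such an improvement can go. We first fix the setting.

Let $\Omega\subset\R^2$ be a bounded connected open set with piecewise smooth boundary, and let $0\le a\in L^\infty(\Omega)$. With $D_t=\partial_t/i$, the damped wave equation reads
\begin{equation}\label{dw}
(-D_t^2-\Delta+2iaD_t)u=0,\qquad u|_{\partial\Omega}=0,\qquad (u,D_tu)|_{t=0}=(u_0,u_1).
\end{equation}
It is solved by the contraction semigroup $e^{it\cA}$ on $H^1_0\times L^2$, where
\[
\cA=\begin{pmatrix}0&1\\-\Delta&2ia\end{pmatrix},\qquad
D(\cA)=\{(u_0,u_1)\in H^1_0\times H^1_0;\ \Delta u_0\in L^2\}.
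\]
The energy is $E(u,t)=\frac12\int_\Omega(|\nabla u|^2+|D_tu|^2)$. We say that \eqref{dw} \emph{decays with exponent $\alpha$} if for every $m>0$,
\begin{equation}\label{decay}
E(u,t)^{1/2}\le C_m\,t^{-m\alpha}\,\norm{(u_0,u_1)}_{D(\cA^m)},\qquad t\ge1 .
\end{equation}
The case $m=1$ implies the others, by the semigroup property and interpolation.

Throughout, $\Omega$ is partially rectangular. After a similarity, this means that it contains a rectangle $R=(0,d)_x\times(0,\pi)_y$ whose horizontal sides lie in $\partial\Omega$. We assume that for some $c_0>0$ and $0<d_0<d/2$,
\begin{equation}\label{H}
a\ge c_0\quad\text{a.e. in }\Omega\setminus\big([d_0,d-d_0]\times[0,\pi]\big).
\end{equation}
In~\cite{BH} the damping is continuous and positive on the closure of the non-rectangular part, and \eqref{H} is the form in which that hypothesis is used there.

\medskip\noindent{\it Example.} In the Bunimovich stadium, \eqref{H} holds if $a\in C(\overline\Omega)$ is positive on the two closed half-discs. The damping may vanish on a strip of vertical periodic rays, so the geometric control condition of Bardos, Lebeau, and Rauch~\cite{BLR} may fail.

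\begin{theo}\label{T1}
Let $\Omega$ be partially rectangular and let $0\le a\in L^\infty(\Omega)$ satisfy \eqref{H}. Then for every $m>0$,
\[
E(u,t)^{1/2}\le C_m\,t^{-3m/5}\,\norm{(u_0,u_1)}_{D(\cA^m)},\qquad t\ge1 .
\]
\end{theo}

\noindent{\it Remark.} The bound of~\cite{BH} is $t^{-m/2}(\log t)^{m/2+1}$; see also Liu and Rao~\cite{LR} for the square. The logarithm is removed by the theorem of Borichev and Tomilov~\cite{BT}. Anantharaman and L\'eautaud~\cite{AL} derived the exponent $1/2$ from Schr\"odinger observability and asked whether it is optimal. On the flat square torus, Deng~\cite{De} recently obtained $o(t^{-1/2})$ for every nonzero bounded damping, without a gain in the exponent. To our knowledge, all earlier exponents above $1/2$ require information on the shape or the regularity of $a$, as in \cite{AL,BH,DK,DKP,K2,K3,St}. For unbounded dampings on the torus the exponent can be arbitrarily close to $1/2$, by work of Kleinhenz and Wang~\cite{KW}.

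\medskip
Burq and Hitrik reached every exponent below $1$ for a special class of smooth dampings, and asked whether this persists for all smooth, or all continuous, dampings. For continuous ones the examples of Kleinhenz~\cite{K1} show that it does not. Our second result gives a positive answer in the smooth case. If $\beta=n+\theta$, with $n\ge0$ an integer and $0<\theta\le1$, we write $C^\beta$ for $C^{n,\theta}$.

\begin{theo}\label{T2}
In the situation of Theorem~\ref{T1}, suppose that the functions $a(\cdot,y)$, $0<y<\pi$, form a bounded subset of $C^\beta([0,d])$. If $\beta>1$, then \eqref{dw} decays with exponent
\[
\frac{\beta+2}{\beta+3}.
\]
If $0<\beta\le1$, it decays with every exponent less than $3/(5-\beta)$. In particular, if $a$ is smooth on $\overline R$, then \eqref{dw} decays with every exponent less than $1$.
\end{theo}

\noindent{\it Remark.} Datchev and Kleinhenz~\cite{DK} obtained the exponent $(\beta+2)/(\beta+3)$ for dampings independent of $y$ and comparable to $x_+^\beta$ at the edge of their support. By~\cite{K1} it cannot be increased; we recall why in section~\ref{S4}. On the torus, exponents close to $1$ were known under a condition such as $|\nabla a|\le Ca^{1-\varepsilon}$, see~\cite{AL,K3}. Without such a condition, Kleinhenz~\cite{K2} obtained the exponents below $4/5$ for smooth dampings independent of $y$, and proposed the profile $e^{-1/x}\sin^2(1/x)$ as a test case. In our geometry that profile is covered by Theorem~\ref{T2}.

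\medskip
We turn to the optimality of Theorem~\ref{T1}. For the characteristic function of a strip the best exponent is $2/3$, by results of Nonnenmacher~\cite[Appendix~B]{AL} and Stahn~\cite{St}. Stahn asked whether a bounded damping on a partially rectangular domain can give slower decay than this. It can.

\begin{theo}\label{T3}
On every partially rectangular domain there is a continuous $a\ge0$ satisfying \eqref{H} such that \eqref{decay}, with $m=1$, fails for all $\alpha>9/14$.
\end{theo}

Thus the supremum of the exponents valid for all bounded dampings, or for all continuous ones, lies in $[3/5,\,9/14]$. We have not determined its value. The three theorems are proved in sections~\ref{S2}, \ref{S3}, and~\ref{S4}, respectively.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $\cR(\lambda)=(-\Delta+2i\lambda a-\lambda^2)^{-1}$, with Dirichlet conditions. Since no Dirichlet eigenfunction vanishes on an open set, $\cR(\lambda)$ exists for all real $\lambda$, and we may use the following form of \cite[Theorem~2.4]{BT}, given in \cite[Proposition~2.4]{AL}: for $\gamma>0$,
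\begin{equation}\label{BT}
\text{\eqref{dw} decays with exponent }\frac1{1+\gamma}
\iff \norm{\cR(\lambda)}=O(\lambda^\gamma),\quad\lambda\to+\infty .
\end{equation}
Norms without subscript are $L^2$ norms or operator norms on $L^2$. The parameter $\lambda$ is large, and the constants implied by $\lesssim$ do not depend on it.

We put $\Sigma=\R\times(0,\pi)$ and $L=\Delta+\lambda^2$. For an open interval $I$, let $\cV(I)$ be the space of functions in $H^2\cap H^1_0(\Sigma)$ that vanish for $x$ outside a compact subset of $I$. Let $I_0=(d_0/2,d-d_0/2)$. We shall study functions $v\in\cV(I_0)$ such that
\begin{equation}\label{sys}
Lv=F+F_0,\qquad |F|\le(\lambda a)^{1/2}g,\qquad |F_0|\le g,\qquad (\lambda a)^{1/2}|v|\le g,
\end{equation}
where $0\le g\in L^2(\Sigma)$ vanishes for $x\notin I_0$. We always write $Q=\norm g$. The passage from $\Omega$ to the strip uses a cut-off, as in~\cite{BZ1,BZ2,BH}.

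\begin{lemma}\label{red}
Let $\gamma>0$. If \eqref{sys} implies $\norm v^2\lesssim\lambda^\gamma Q^2$, then $\norm{\cR(\lambda)}\lesssim\lambda^\gamma$.
\end{lemma}

\begin{proof}
Let $u=\cR(\lambda)f$. The imaginary part of $\langle f,u\rangle$ gives
\begin{equation}\label{diss}
2\lambda\int_\Omega a|u|^2\le\norm f\,\norm u .
\end{equation}
Take $\chi\in C_0^\infty(I_0;[0,1])$ equal to $1$ near $[d_0,d-d_0]$, regarded as a function on $R$ and extended by zero. Then $a\ge c_0$ wherever $\chi\ne1$. Testing the equation against $(\chi')^2u$, we get
\[
\norm{\chi'\nabla u}^2\lesssim\lambda^2\norm{\chi'u}^2+\norm{\chi''u}^2+\norm f\,\norm u\lesssim\lambda\norm f\,\norm u .
\]
The function $v=\chi u$ lies in $H^1_0(\Sigma)$ and has $\Delta v\in L^2$, so $v\in\cV(I_0)$. It satisfies \eqref{sys} with $F_0=-\chi f$, $F=2i\lambda av+2\chi'\partial_xu+\chi''u$, and
\[
g=|\chi f|+2(\lambda a)^{1/2}|v|+(c_0\lambda)^{-1/2}|2\chi'\partial_xu+\chi''u| .
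\]
Here $Q^2\lesssim\norm f^2+\norm f\,\norm u$. Since \eqref{diss} controls $(1-\chi)u$, we find $\norm u^2\lesssim\lambda^\gamma(\norm f^2+\norm f\,\norm u)$, and the lemma follows.
\end{proof}

Only one vertical Fourier mode of $v$ will turn out to matter. The damping can bend this mode at little cost only where the mode is small. The next lemma provides an interval on which a definite amount of bending takes place, while the mode is rarely small.

\begin{lemma}\label{ode}
Let $z\in\R$, let $p\in H^2(\R)$ be real with compact support in $I_0$, and put $G=p''+zp$. Assume that $A=\max|p|=p(x_*)>0$, and let $\nu=\max(d^{-2},z)^{1/2}$. There is a compact interval $I\subset I_0$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\int_I|G|=\nu A/4$.
\item[\rm(ii)] For every interval $J\subset I$ and every $s>0$,
\[
|\{x\in J;\ |p(x)|\le s\}|\le C\,(|J|+\nu^{-1})\,s/A,
\]
where $C$ is an absolute constant.
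\item[\rm(iii)] Either $p\ge A/4$ on $I$, or else $z=\nu^2$ and $|I|\ge1/(2\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=\{x\ge x_*;\ \int_{x_*}^x|G|\le\nu A/4\}$. We shall see that $(p,p')\ne(0,0)$ on $I$. This shows that $I$ is a compact subinterval of $I_0$, and gives (i). Note that $p'(x_*)=0$ and that (ii) is trivial for $s\ge A/4$.

Suppose that $z\le d^{-2}$, so that $\nu=1/d$. As long as $p\ge0$ we have $p''\ge-Ad^{-2}-|G|$. Two integrations and a continuity argument give $p\ge A-A/2-A/4=A/4$ on $I\cap[x_*,d]$. Since $p(d)=0$, this set is all of $I$, and all the assertions follow.

Suppose now that $z=\nu^2>d^{-2}$. The function $(p'^2+\nu^2p^2)^{1/2}$ equals $\nu A$ at $x_*$, and its derivative is bounded by $|G|$. Hence it stays between $3\nu A/4$ and $5\nu A/4$ on $I$. In particular $|p'|\le5\nu A/4$ on $I$, which gives (iii). On each component of $\{x\in I;\ |p|<A/2\}$ we have $|p'|\ge\nu A/2$. So $p$ is monotone there, and the part where $|p|\le s$ has length at most $4s/(\nu A)$. Every component except possibly the last has length at least $4/(5\nu)$, so $J$ meets $O(1+\nu|J|)$ of them. This proves (ii).
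\end{proof}

\begin{prop}\label{main}
If $v\in\cV(I_0)$ satisfies \eqref{sys}, then $\norm v^2\lesssim\lambda^{2/3}Q^2$.
\end{prop}

\begin{proof}
For real $z\ne0$, the operator $\partial_x^2+z$ has the fundamental solution
\begin{equation}\label{fund}
\Gamma_z(x)=\frac{\sin(\sqrt z\,|x|)}{2\sqrt z}\quad(z>0),\qquad
\Gamma_z(x)=-\frac{e^{-\sqrt{-z}\,|x|}}{2\sqrt{-z}}\quad(z<0).
\end{equation}
Therefore every $\phi\in H^2(\R)$ supported in $[0,d]$ satisfies
\begin{equation}\label{green}
\sup|\phi|^2\le d\,|z|^{-1}\norm{\phi''+z\phi}^2 .
\end{equation}
Since $a$ is bounded, \eqref{sys} gives
\begin{equation}\label{Lv}
\norm{Lv}^2\lesssim\lambda Q^2 .
\end{equation}

Expand $v=\sum_{n\ge1}v_n(x)e_n(y)$, where $e_n=\sqrt{2/\pi}\,\sin ny$. Let $k$ be an integer closest to $\lambda$, and write $v=v_ke_k+w$. For $n\ne k$ we have $|\lambda^2-n^2|\ge\lambda/2$. Applying \eqref{green} to these $v_n$ and summing, we obtain
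\begin{equation}\label{w}
\sup_x\norm{w(x,\cdot)}_{L^2(0,\pi)}\lesssim Q .
\end{equation}

It remains to estimate $A=\max|v_k|$. We may assume that $A>0$, and then $Q>0$. After multiplying $v$ by a constant of modulus one, we may also assume that $v_k$ takes the value $A$. Apply Lemma~\ref{ode} to $p=\Re v_k$ and $z=\lambda^2-k^2$. Thus
\[
G(x)=\Re\int_0^\pi(F+F_0)e_k\,dy .
\]
Let $\rho(x)=\norm{g(x,\cdot)}_{L^2(0,\pi)}$, so that $\norm\rho=Q$. The contribution of $F_0$ to $\int_I|G|$ is at most $\int_I\rho\lesssim Q$.

For $K>0$, put
\[
G_K(x)=\int_0^\pi\mathbf 1_{\{\lambda a\le K^2\}}|F|\,|e_k|\,dy .
\]
On the set $\{\lambda a\le K^2\}$ we have $|F|\le Kg$, so $G_K\le K\rho$. We also have $|F||v|\le g^2$ and $|pe_k|\le|v|+|w|$, so \eqref{w} gives $|p|G_K\le\rho^2+CKQ\rho$. Together these bounds yield
\[
(|p|+Q)\,G_K\lesssim\rho^2+KQ\rho .
\]
By (ii) with $J=I$, and since $|I|+\nu^{-1}\le2d$,
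\[
\int_I\frac{dx}{(|p|+Q)^2}=\int_0^\infty\frac{2\,|\{x\in I;\ |p|\le s\}|}{(s+Q)^3}\,ds\lesssim\frac1{AQ}.
\]
The Cauchy--Schwarz inequality now shows that
\begin{equation}\label{weak}
\int_IG_K\lesssim Q+KQ^{3/2}A^{-1/2},
\end{equation}
uniformly in $K$. If we take $K^2=\lambda\norm a_{L^\infty}$, then $G_K$ accounts for all of $F$, and (i) gives
\[
A\lesssim\nu A\lesssim Q+\lambda^{1/2}Q^{3/2}A^{-1/2}.
\]
Hence $A\lesssim\lambda^{1/3}Q$. Together with \eqref{w}, this proves the proposition.
\end{proof}

By Lemma~\ref{red} we have $\norm{\cR(\lambda)}\lesssim\lambda^{2/3}$, and Theorem~\ref{T1} follows from \eqref{BT}.

\section{Improved decay estimates: regular dampings}\label{S3}

In view of Lemma~\ref{red} and \eqref{BT}, Theorem~\ref{T2} is a consequence of the next proposition. Indeed, with $b=\min(\beta,2)$, the inequality $(2-b)/3<1/(\beta+2)$ holds exactly when $\beta>1$.

\begin{prop}\label{hold}
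Let $a$ be as in Theorem~\ref{T2} and let $\varepsilon>0$. If $v\in\cV(I_0)$ satisfies \eqref{sys}, then
\[
\norm v^2\lesssim\big(\lambda^{1/(\beta+2)}+\lambda^{(2-b)/3+\varepsilon}\big)\,Q^2 .
\]
\end{prop}

\begin{proof}
We keep the notation $k,w,z,p,G,A,\nu,I,\rho$ from the proof of Proposition~\ref{main}. Again only $A$ needs to be estimated. The new point is that $w$ oscillates in $x$ faster than $a$ does, so that it cannot cancel $v_ke_k$ where the damping is strong.

The second differences of $a$ in $x$, with step $t$, are $O(|t|^b)$. Since $a\ge0$, this gives an inequality of Glaeser type: for some $C_0>0$, all $x\in I_0$, and all small $|t|$,
\begin{equation}\label{gl}
a(x,y)\le a(x,y)+a(x+2t,y)\le2a(x+t,y)+C_0|t|^b .
\end{equation}
Set
\[
\ell=\lambda^{-1/(\beta+2)},\qquad h=\lambda^{-1/2+\eta},\qquad K^2=2C_0\lambda h^b .
\]
We have $1/(\beta+2)<1/2$ and $1-b/2<2/(\beta+2)$. We may therefore fix $0<\eta<\varepsilon/2$ so small that, as $\lambda\to\infty$,
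\begin{equation}\label{par}
h=o(\ell),\qquad\lambda h^3=o(\ell),\qquad\lambda h^2\ell=o(1),\qquad K^2=o(\ell^{-2}).
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
A\lesssim(\ell^{-1/2}+K^{2/3})\,Q .
\end{equation}
If $|z|\ge\lambda\ell$, this follows from \eqref{green} and \eqref{Lv}. So we assume from now on that $|z|\le\lambda\ell$ and $Q\le\ell^{1/2}A$. In particular $h^2|z|=o(1)$.

Fix an even function $0\le\psi\in C_0^\infty((-1,1))$ of integral one, and let $S$ be convolution in $x$ with $h^{-1}\psi(x/h)$. We claim that
\begin{equation}\label{Sw}
\norm{Sw}\lesssim\lambda^{-1/2}Q .
\end{equation}
To see this, take the Fourier transform in $x$. If $\xi^2\le\lambda/4$ and $n\ne k$, then $|\lambda^2-n^2-\xi^2|\ge\lambda/4$. If $\xi^2>\lambda/4$, then $|\widehat\psi(h\xi)|\lesssim\lambda^{-1/2}$, by the rapid decay of $\widehat\psi$. Hence $\norm{Sw}\lesssim\lambda^{-1}\norm{Lv}+\lambda^{-1/2}\norm w$, and \eqref{Sw} follows from \eqref{Lv} and \eqref{w}.

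For $x\in I_0$, let
\[
V(x)=\lambda\int_0^\pi a\,e_k^2\,dy,\qquad
V_1(x)=\lambda\int_0^\pi\mathbf 1_{\{\lambda a>K^2\}}\,a\,e_k^2\,dy,
\]
so that $V_1\le V\le V_1+K^2$. At a point where $\lambda a>K^2$, \eqref{gl} gives $a(x,y)\le4a(x+t,y)$ for $|t|\le h$, and therefore $(\lambda a)^{1/2}|Sv|\le2Sg$. Using $|Sp|\,|e_k|\le|Sv|+|Sw|$ and \eqref{Sw}, we conclude that
\begin{equation}\label{V1}
\int_{I_0}V_1|Sp|^2\,dx\lesssim Q^2 .
\end{equation}
Moreover, since $\psi$ is even and $\norm G\lesssim\lambda^{1/2}Q\le(\lambda\ell)^{1/2}A$,
\begin{equation}\label{Sp}
|Sp(x)-p(x)|\le\frac h2\int_{x-h}^{x+h}|p''|\le h^2|z|A+h^{3/2}\norm G=h^2|z|A+o(\ell A).
\end{equation}

Our next goal is the bound
\begin{equation}\label{IV}
\int_IV_1\lesssim\frac{Q^2}{\ell^2A^2}+\frac\nu\ell .
\end{equation}
If $p\ge A/4$ on $I$, then $Sp\ge A/8$ on $I$ by \eqref{Sp}, and \eqref{IV} follows from \eqref{V1}. Otherwise, Lemma~\ref{ode}\,(iii) gives $z=\nu^2$ and $|I|\ge r$, where $r=\min(\ell,1/(2\nu))$. Divide $I$ into intervals $J$ with $r\le|J|\le2r$, and put
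\[
s=c\,\nu rA,\qquad X=\{x\in I;\ |p(x)|\le s\}.
\]
By (ii), we can fix $c>0$ so small that $|X\cap J|\le|J|/2$ for all these $J$. We also have $|X|\lesssim\nu\ell$ and $s\gtrsim\ell A$. Since $h\nu=o(1)$ and $h=o(\ell)$, we have $h^2\nu^2=o(\nu r)$, so the right hand side of \eqref{Sp} is $o(s)$. Thus $|Sp|\ge s/2$ on $I\setminus X$, and \eqref{V1} gives
\begin{equation}\label{offX}
\int_{I\setminus X}V_1\lesssim\frac{Q^2}{\ell^2A^2}.
\end{equation}

To treat $X$ we use the classical Remez inequality: if $\Pi$ is a real polynomial of degree at most $n$ and $J'\subset J$ has positive measure, then $\sup_J|\Pi|\le(4|J|/|J'|)^n\sup_{J'}|\Pi|$. On each $J$, the function $V$ differs from a Taylor polynomial of degree less than $\beta$ by $O(\lambda r^\beta)=O(\ell^{-2})$. Let $J'$ be the subset of $J\setminus X$ on which $V_1$ is at most twice its mean over $J\setminus X$. Then $|J'|\ge|J|/4$. Recalling that $K^2=o(\ell^{-2})$, we obtain
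\[
\sup_JV\lesssim\frac1{|J|}\int_{J\setminus X}V_1+\ell^{-2}.
\]
Multiplying by $|X\cap J|$ and summing over $J$ gives $\int_XV_1\lesssim\int_{I\setminus X}V_1+\ell^{-2}|X|$. With \eqref{offX}, this proves \eqref{IV}.

Finally, $|G|\le\rho+G_K+V_1^{1/2}\rho$. By Lemma~\ref{ode}\,(i), \eqref{weak}, and \eqref{IV},
\[
\nu A\lesssim Q+KQ^{3/2}A^{-1/2}+\frac{Q^2}{\ell A}+\Big(\frac\nu\ell\Big)^{1/2}Q .
\]
Since $\nu\ge1/d$, we get \eqref{goal} whichever of the four terms is largest.
\end{proof}

\section{Slow decay: an example}\label{S4}

In this section we prove Theorem~\ref{T3}. We keep the notation $\cR$, $\Sigma$, $L$, $\cV$, and $\Gamma_z$; other auxiliary symbols are assigned anew. We begin with a standard duality argument, which removes the need to solve the damped equation; see~\cite{CPSST} for related abstract results.

\begin{lemma}\label{dual}
If $v\in\cV((0,d))$ and $Lv=(\lambda a)^{1/2}g$ with $g\in L^2(R)$, then
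\[
\norm v^2\le4\,\norm{\cR(\lambda)}\,\Big(\norm g^2+\lambda\int_Ra|v|^2\Big).
\]
\end{lemma}

\begin{proof}
The bound \eqref{diss} also holds for $u=\cR(\lambda)^*f=\cR(-\lambda)f$. Hence $\norm{\cR(\lambda)(\lambda a)^{1/2}}^2\le\frac12\norm{\cR(\lambda)}$. Extending $v$ and $g$ from $R$ to $\Omega$ by zero, we have
\[
v=\cR(\lambda)(\lambda a)^{1/2}\big(2i(\lambda a)^{1/2}v-g\big),
\]
and the result follows.
\end{proof}

\noindent{\it Remark.} This recovers, in our setting, the lower bound of~\cite{K1}. Put $x'=x-d/2$, and let $a=(|x'|-d/4)_+^\beta$ in $R$ and $a=1$ elsewhere. Let $\lambda^2=k^2+(2\pi/d)^2$, with $k$ a large integer, and $\ell=\lambda^{-1/(\beta+2)}$. Take
\[
v=\chi\big((|x'|-d/4)/\ell\big)\cos(2\pi x'/d)\sin ky,
\]
where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $Lv=O(1/\ell)$ is supported in two strips of width $\ell$ on which $\lambda a\ge\ell^{-2}$, and $\lambda\int a|v|^2\lesssim\ell$. Lemma~\ref{dual} gives $\norm{\cR(\lambda)}\gtrsim\lambda^{1/(\beta+2)}$. So Theorem~\ref{T2} is sharp for each $\beta>1$.

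\medskip
To prove Theorem~\ref{T3} we shall choose $v$ first and fit the damping to it afterwards. The quantity to be made small is
\[
\cC_\lambda(v)=\int_\Sigma\big(|v|\,|Lv|+\lambda^{-1}|Lv|^2\big)\,dx\,dy .
\]

\begin{prop}\label{quasi}
Let $I$ be a nonempty open interval and let $\varepsilon>0$. There are arbitrarily large $\lambda$ for which some $0\ne v\in\cV(I)$ satisfies $\cC_\lambda(v)\le\lambda^{-5/9+\varepsilon}\norm v^2$.
\end{prop}

\begin{proof}
We bring a bouncing ball mode to rest by a source on a fine pattern of small boxes, and add a free wave that nearly cancels the mode on those boxes. The free wave is then removed, farther out, by a source concentrated near nodal lines.

\medskip\noindent{\it Step 1. Parameters.}
By translation, assume that $0\in I$. Fix $0<\eta<\min(\varepsilon,1/10)$ and an even integer $M\ge4/\eta$. Fix a positive integer $B$ such that
\begin{equation}\label{B}
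B\binom{1/2}{l}n^{1-l}\in\Z,\qquad0\le l\le5,\quad1\le n\le M .
\end{equation}
Then fix an integer $B'$ so large that $[-3x_0,3x_0]\subset I$, where $x_0=\pi B/B'$. Constants may depend on these choices. For an integer $N\to\infty$, let
\[
k=2B'^2N^{18},\qquad\xi=N\sqrt{2k},\qquad\ell=\frac{2N}{\sqrt{2k}},\qquad J=\lfloor N^{2+2\eta}\rfloor .
\]
Thus
\[
\xi\asymp N^{10},\qquad\ell\asymp N^{-8},\qquad\xi\ell=2N^2,\qquad x_0\sqrt{2k}=2\pi BN^9 .
\]
We shall take $\lambda^2=k^2+\mu_0^2$, with $\mu_0\in[\pi/(2x_0),\pi/x_0]$ chosen in Step~2. For $j\in\Z$, let
\[
z_j=\lambda^2-(k-j)^2=2kj-j^2+\mu_0^2 .
\]
On functions $\phi(x)e^{\pm i(k-j)y}$, the operator $L$ acts as $\partial_x^2+z_j$. We have $z_j\le-k$ for $j<0$. For $1\le j\le J$ we put $\mu_j=\sqrt{z_j}$, and then $k^{1/2}\le\mu_j\lesssim\mu:=N^{10+\eta}$.

Fix an even function $0\le\rho_1\in C_0^\infty((-1,1))$ of integral $2\pi$, and let $\rho$ be the $2\pi$-periodization of $N^\eta\rho_1(N^\eta\theta)$. It has mean one, and its Fourier coefficients satisfy $|\widehat\rho(n)|\le C_l(1+|n|N^{-\eta})^{-l}$ for every $l$. It follows that $\rho(y)\rho(N^2y)$ has mean $1+O(N^{-\infty})$. Dividing it by its mean, we get an even function $\omega(y)=\sum_j\omega_je^{-ijy}\ge0$ with
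\begin{equation}\label{om}
\omega_j\in\R,\qquad\omega_0=1,\qquad\sum_j|\omega_j|\lesssim N^{2\eta},\qquad\sum_{|j|>J}|\omega_j|=O(N^{-\infty}).
\end{equation}

\medskip\noindent{\it Step 2. The bouncing ball mode.}
Write $t=x_0-|x|$ and $T=\{x;\ 0\le t\le\pi\ell/2\}$. Since $\xi x_0\in2\pi\Z$, we have $\rho(\xi t)=\rho(\xi x)$. Define the even nonnegative functions
\[
G_0(x)=\ell^{-1}\cos(t/\ell)\,\mathbf 1_T(x),\qquad G(x)=G_0(x)\rho(\xi x).
\]
The primitive of $\rho-1$ vanishing at $0$ is bounded by $2\pi$, so an integration by parts gives
\begin{equation}\label{intG}
\int_{|x|}^{x_0}G=\sin(t/\ell)+O(N^{-2}),\qquad x\in T .
\end{equation}
The integral $\int_0^{x_0}G(x)\cos(\mu_0x)\,dx$ is positive for $\mu_0=\pi/(2x_0)$ and negative for $\mu_0=\pi/x_0$. We choose $\mu_0$ in between so that it vanishes, and put
\[
p(x)=\int_{|x|}^\infty\frac{\sin\big(\mu_0(x'-|x|)\big)}{\mu_0}\,G(x')\,dx' .
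\]
Then $p'(0\pm)=0$. Hence $p\in H^2(\R)$, $\supp p\subset[-x_0,x_0]$, and $p''+\mu_0^2p=G$. From \eqref{intG} we get
\begin{equation}\label{p}
p(x)=\ell\big(1-\cos(t/\ell)\big)+O(N^{-10}),\qquad x\in T .
\end{equation}
Also $p=\mu_0^{-1}\sin(\mu_0t)+o(1)$ on $[-x_0,x_0]$, so $\norm p\gtrsim1$.

\medskip\noindent{\it Step 3. The cancelling wave.}
For $1\le n\le M$ and $\sigma\in\{-1,0,1\}$, let $j=j(n,\sigma)=n^2N^2+\sigma n$. Then $1\le j\le J$, $\mu_j=\sqrt{2kj}+O(N^{-6})$, and
\[
\sqrt j=\sum_{l\ge0}\binom{1/2}{l}\sigma^ln^{1-l}N^{1-2l}=nN+\frac\sigma{2N}+O(N^{-3}).
\]
Multiply the series by $x_0\sqrt{2k}=2\pi BN^9$. By \eqref{B}, the terms with $l\le5$ become multiples of $2\pi$, while the rest is $O(N^{-2})$. Thus $\mu_jx_0\in2\pi\Z+O(N^{-2})$ for all $3M$ modes at once, a revival of the kind seen in the Talbot effect. Since $t\sqrt{2k}\le\pi N$ on $T$, it follows that
\begin{equation}\label{rev}
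\cos(\mu_jx)=\cos(n\xi t+\sigma t/\ell)+O(N^{-2}),\qquad x\in T .
\end{equation}

Let $c_n=(-1)^{n+1}\binom Mn$. The sum $\sum_{n=1}^Mc_nn^l$ equals $1$ for $l=0$ and $0$ for $0<l<M$. A Taylor expansion with remainder of order $M/2$ shows that
\begin{equation}\label{flat}
\sum_{n=1}^Mc_ne^{i(n\theta+n^2\theta')}=1+O(N^{-\eta M/2})=1+O(N^{-2})
\end{equation}
whenever $\theta$ and $\theta'$ lie within $2N^{-\eta}$ of $2\pi\Z$. With $b_0=-1$ and $b_{\pm1}=1/2$, set
\[
u^\sharp=\ell\sum_{\sigma=-1}^1b_\sigma\sum_{n=1}^Mc_n\cos(\mu_{j(n,\sigma)}x)\,\sin\big((k-j(n,\sigma))y\big).
\]
Then $Lu^\sharp=0$. On the support of $G(x)\omega(y)$, each of the numbers $\xi t$, $y$, $N^2y$ lies within $N^{-\eta}$ of $2\pi\Z$. There we insert \eqref{rev}, expand in exponentials, and apply \eqref{flat} with $\theta=\pm\xi t\pm\sigma y$ and $\theta'=\pm N^2y$. The inner sum becomes $\cos(\sigma t/\ell)\sin ky+O(N^{-2})$. Comparing with \eqref{p}, we find
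\begin{equation}\label{cancel}
p(x)\sin ky+u^\sharp=O(N^{-10})\qquad\text{on }\supp(G\omega).
\end{equation}

\medskip\noindent{\it Step 4. Localizing the source in $y$.}
For $0<|j|\le J$, let $r_j=\Gamma_{z_j}*G$. This function is real and even, and we claim that
\begin{equation}\label{rj}
\sup_{\R}|r_j|\lesssim N^\eta\Big(\frac1\xi+\frac1{k\ell}\Big)\lesssim N^{-10+\eta}.
\end{equation}
For $j<0$ this follows from $\norm{\Gamma_{z_j}}_{L^1}\le1/k$ and $|G|\lesssim N^\eta/\ell$. If $j>0$ and $\mu_j\ge\xi/2$, it follows from $\norm G_{L^1}\lesssim1$. If $j>0$ and $\mu_j<\xi/2$, then $|n\xi\pm\mu_j|\ge\mu_j$ for all $n\in\Z$. Since $G_0$ has total variation $O(1/\ell)$, the integral of $G_0e^{i(n\xi\pm\mu_j)x}$ over any half-line is $O(1/(\ell\mu_j))$. Expanding $\rho$ in its Fourier series, we get $|r_j|\lesssim N^\eta/(\ell\mu_j^2)$, which proves \eqref{rj}.

When $j<0$, we multiply $r_j$ by a fixed even function in $C_0^\infty((-2x_0,2x_0);[0,1])$ that equals $1$ near $[-x_0,x_0]$, without changing the notation. This produces an exponentially small error in the equation $r_j''+z_jr_j=G$. Now let
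\[
u=p(x)\sin ky+u^\sharp+\sum_{0<|j|\le J}\omega_jr_j(x)\sin\big((k-j)y\big).
\]
Since $\omega(y)\sin ky=\sum_j\omega_j\sin((k-j)y)$, we have, uniformly,
\[
Lu=G(x)\omega(y)\sin ky+O(N^{-\infty}).
\]
Here $\int_\Sigma G\omega\lesssim1$, $G\omega\lesssim N^{8+3\eta}$, and $u=O(1)$. By \eqref{om}, \eqref{cancel}, and \eqref{rj}, we have $|u|\lesssim N^{-10+3\eta}$ on $\supp(G\omega)$. As $\lambda\asymp N^{18}$, we conclude that
\begin{equation}\label{inner}
\int_{\Sigma\cap\{|x|\le2x_0\}}\big(|u|\,|Lu|+\lambda^{-1}|Lu|^2\big)\lesssim N^{-10+3\eta}.
\end{equation}
By orthogonality in $y$, the norm of $u$ over this region is $\gtrsim\norm p\gtrsim1$.

\medskip\noindent{\it Step 5. Cutting off the free wave.}
For $x$ in a neighborhood of $[2x_0,\infty)$ we have
\[
u=\Im(e^{iky}w),\qquad w=\sum_{j=1}^Jw_j(x)e^{-ijy}.
\]
The $w_j$ are real, $w_j''+\mu_j^2w_j=0$, and $\sum_j\sup|w_j|\le A$, where $A$ is a constant multiple of $N^{-8}$. Fix $\chi\in C^\infty(\R;[0,1])$, equal to $1$ near $(-\infty,2x_0]$ and to $0$ near $[3x_0,\infty)$. Fix also a real $\chi_1\in C_0^\infty((2x_0,3x_0))$, equal to $1$ on an open neighborhood $U$ of $\supp\chi'$. Put
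\[
Z=2A\chi_1+\chi w,\qquad\widetilde L=e^{-iky}Le^{iky}.
\]
Then $\widetilde LZ=2\chi'\partial_xw+O(A)$. For $x\in U$ we have $\Re Z\ge A$ and $|Z|\le3A$. There we write $Z=|Z|e^{i\varphi}$ with $|\varphi|<\pi/2$, and $\varphi$ is odd and $2\pi$-periodic in $y$.

We want to replace the source $2\chi'\partial_xw$ by a purely imaginary multiple of $Z$. Expand
\[
2\chi'(\partial_xw)\overline Z=\sum_{|m|\le J}\Psi_m(x)e^{-imy}.
\]
The $\Psi_m$ are real and supported in $\supp\chi'$, with
\[
\Psi_0=\chi\chi'\sum_j(w_j^2)',\qquad\sum_m\sup|\Psi_m^{(l)}|\lesssim\mu^{1+l}A^2\quad(l=0,1,2).
\]
Define, for $x\in U$ and by zero elsewhere,
\[
\Phi=\frac1{\overline Z}\Big(\Psi_0+\sum_{m=1}^J(\Psi_m+\Psi_{-m})e^{imy}\Big),\qquad
q=-\frac2{|Z|}\sum_{m=1}^J\Psi_m\sin my .
\]
Then $q$ is real and odd in $y$, and a direct subtraction gives
\begin{equation}\label{alg}
2\chi'\partial_xw-\Phi=iq\,e^{i\varphi}.
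\end{equation}

We now remove $\Phi$ by a very small correction. For $x\in U$ we have $1/\overline Z=(2A)^{-1}\sum_{n\ge0}(-\chi\overline w/(2A))^n$, and $\overline w$ contains only positive powers of $e^{iy}$. Therefore
\[
\Phi=\sum_{m\ge0}\Phi_m(x)e^{imy},\qquad\Phi_0=\frac{\Psi_0}{2A},\qquad\sum_m\sup|\Phi_m|\lesssim\mu A,
\]
with $\Phi_m$ real and supported in $\supp\chi'$. Let
\[
r=\frac{\chi\chi'}{2A}\sum_{j=1}^J\frac{(w_j^2)'}{4\mu_j^2}-\chi_1\sum_{m\ge1}(\Gamma_{z_{-m}}*\Phi_m)\,e^{imy}.
\]
Each $(w_j^2)'$ is a sinusoid of frequency $2\mu_j$, so $\widetilde L$ maps the first term to $-\Phi_0+O(A)$. In the second term $z_{-m}\le-k$, so the contributions containing derivatives of $\chi_1$ are exponentially small. Hence
\[
\widetilde Lr=-\Phi+O(A),\qquad|r|\lesssim Ak^{-1/2}+\mu Ak^{-1}\lesssim N^{-16+\eta}.
\]
With $\Theta=ky+\varphi$, we deduce from \eqref{alg} that
\begin{equation}\label{quad}
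L\,\Im\big(e^{iky}(Z+r)\big)=q\cos\Theta+O(N^{-8}),
\end{equation}
whereas $\Im(e^{iky}Z)=|Z|\sin\Theta$ for $x\in U$.

\medskip\noindent{\it Step 6. Moving the source to the nodal lines.}
Choose a smooth, even, $2\pi$-periodic function $\psi$, supported within $N^{-4}$ of $2\pi\Z$, with $0\le\psi\lesssim N^4$ and $\int_{-\pi}^\pi\psi(\theta)\cos\theta\,d\theta=\pi$. Then $\psi-\cos$ is orthogonal to $e^{\pm i\theta}$ and bounded in $L^1(-\pi,\pi)$. Consequently
\[
Y(\theta)=\int_0^\theta\sin(\theta-\theta')\big(\psi(\theta')-\cos\theta'\big)\,d\theta'
\]
is even and $2\pi$-periodic, with $Y''+Y=\psi-\cos$, $|Y|+|Y'|\lesssim1$, and $|Y''|\lesssim N^4$.

Let $v$ be the function, even in $x$, given by $v=u$ for $|x|\le2x_0$ and by
\[
v=\Im\big(e^{iky}(Z+r)\big)+k^{-2}q\,Y(\Theta),\qquad x\ge2x_0 .
\]
The two expressions agree near $x=2x_0$. The function $v$ is odd and $2\pi$-periodic in $y$, and vanishes for $|x|\ge3x_0$. Both $v$ and $Lv$ are bounded, so $v\in\cV(I)$ by elliptic regularity.

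For $x\in U$ and $l+l'\le2$, the definitions give
\[
|\partial_x^l\partial_y^{l'}\varphi|\lesssim\mu^lJ^{l'},\qquad
|\partial_x^l\partial_y^{l'}q|\lesssim N^{2+\eta}\mu^lJ^{l'} .
\]
As $\mu^2\asymp kJ$, we have $|\nabla\Theta|^2=k^2+O(kJ)$ and $\partial_y\Theta\asymp k$. Now $L(k^{-2}qY(\Theta))-q\,(Y''+Y)(\Theta)$ equals
\[
k^{-2}\Big(q\,(|\nabla\Theta|^2-k^2)Y''+(2\nabla q\cdot\nabla\Theta+q\Delta\Theta)Y'+(\Delta q+\mu_0^2q)Y\Big),
\]
which is $O(N^{6+\eta}J/k)=O(N^{-10+3\eta})$. Together with \eqref{quad}, this yields
\[
Lv=q\,\psi(\Theta)+O(N^{-8}),\qquad x\ge2x_0 .
\]
In this region $|v|\lesssim N^{-8}$. On the support of $q\psi(\Theta)$ we have $|\sin\Theta|\le N^{-4}$, and so $|v|\lesssim N^{-12}$ there. Furthermore $|q|\psi(\Theta)\lesssim N^{6+\eta}$, and the change of variable $y\mapsto\Theta$ gives $\int_\Sigma|q|\psi(\Theta)\lesssim N^{2+\eta}$. The contribution of $|x|\ge2x_0$ to $\cC_\lambda(v)$ is therefore $O(N^{-10+2\eta})$.

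Adding \eqref{inner}, we obtain $\cC_\lambda(v)\lesssim N^{-10+3\eta}\norm v^2$. Since $\lambda\asymp N^{18}$ and $\eta<\varepsilon$, the proposition follows.
\end{proof}

We can now finish the proof of Theorem~\ref{T3}. Let $a_0\ge0$ be continuous, satisfy \eqref{H}, and vanish on $[d/3,2d/3]\times[0,\pi]$. Choose disjoint open intervals $I_n\subset(d/3,d/2)$, $n\ge1$. By Proposition~\ref{quasi}, there are $\lambda_n\ge n^n$ and $v_n\in\cV(I_n)$ with
\[
\cC_{\lambda_n}(v_n)<\lambda_n^{-5/9+1/n}\norm{v_n}^2 .
\]
The functional $\cC_{\lambda_n}$ is continuous on $H^2$. After mollifying the odd periodic extension of $v_n$, we may thus assume that $v_n$ is smooth. Let $F_n=(\Delta+\lambda_n^2)v_n$, and for a small $\tau_n>0$ put
\[
a_n=\frac1n\cdot\frac{|F_n|}{\lambda_n|v_n|+|F_n|+\tau_n},\qquad a=a_0+\sum_{n\ge1}a_n .
\]
The $a_n$, extended by zero outside $\overline R$, are continuous, have disjoint supports, and satisfy $0\le a_n\le1/n$. So $a$ is continuous and satisfies \eqref{H}.

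On the support of $v_n$ we have $a=a_n$. Hence $\lambda_n\int a|v_n|^2\le\cC_{\lambda_n}(v_n)$, and $F_n=(\lambda_na)^{1/2}g_n$ with
\[
\norm{g_n}^2=n\int|F_n|\Big(|v_n|+\frac{|F_n|+\tau_n}{\lambda_n}\Big)\le2n\,\cC_{\lambda_n}(v_n),
\]
provided that $\tau_n$ is small enough. Lemma~\ref{dual} gives
\[
\norm{\cR(\lambda_n)}\ge\frac1{12n}\,\lambda_n^{5/9-1/n}\ge\frac1{12}\,\lambda_n^{5/9-2/n}.
\]
Thus $\norm{\cR(\lambda)}$ is not $O(\lambda^\gamma)$ for any $\gamma<5/9$. By \eqref{BT}, no exponent larger than $9/14$ is possible, and Theorem~\ref{T3} is proved.

\end{document}
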